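\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\begin{center}
{\bf Perturbation of whole $\ell^1$-copies in preduals of von Neumann algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Pfitzner proved that a bounded sequence spanning $\ell^1$ almost isometrically in the predual of a von Neumann algebra has a subsequence which is a norm null perturbation of an orthogonal sequence. He asked whether the subsequence is needed. We show that it is needed exactly when the algebra has matrix algebras of unbounded size as direct summands. Even then it suffices to split off a set of indices of density zero. We give quantitative versions with errors of optimal order, and we extend Dor's theorem on arbitrary isomorphic $\ell^1$-copies to all algebras without finite dimensional summands.
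\end{abstract}

\section*{\S 1 Introduction, main results}

How close is a good copy of $\ell^1$ in an $L^1$-space to a sequence with disjoint supports? In the commutative case a theorem of Dor \cite[Th.~B]{Dor} gives the answer. If normalized functions $f_n\in L^1([0,1])$ satisfy $\norm{\sum\alpha_nf_n}\ge r\sum|\alpha_n|$, then there are disjoint sets $A_n$ with $\int_{A_n}|f_n|\ge r^2$ for every $n$.

For the predual of a von Neumann algebra $\cN$, Pfitzner \cite[Th.~1.2]{Pf} proved that a bounded sequence spanning $\ell^1$ almost isometrically has a \emph{subsequence} which differs from an orthogonal sequence by a norm null sequence. This is the main step in his description of convergence in measure \cite[Th.~1.1]{Pf}. Peralta and Pfitzner \cite{PP} extended the result to JBW$^*$-triples, again for a subsequence. Both papers also treat $n$ functionals at once, but under a hypothesis that depends on $n$. Results of Arazy \cite{Ar} and Ozawa \cite{Oz} do concern the whole copy, and show that it is well complemented. Pfitzner asked in \cite[\S6]{Pf} whether the passage to a subsequence can be avoided.

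The answer depends on a single invariant. Let $d(\cN)$ be the supremum of all $d$ such that the matrix algebra $M_d$ is a direct summand of $\cN$, with $d(\cN)=0$ if there is no such summand. Thus $d(\cN)=0$ for all diffuse and all properly infinite algebras. (The other terms are defined in \S2.)

\begin{theorem}\label{T1}
Let $\cN$ be any von Neumann algebra and let $(\phi_n)$ be a bounded sequence in $\cN_*$ which spans $\ell^1$ almost isometrically.
\begin{itemize}
\item[(a)] There are a set $E\subset\N$ of density zero and $\psi_n\in\cN_*$ with $\norm{\phi_n-\psi_n}\to0$ such that each of the two families $(\psi_n)_{n\notin E}$ and $(\psi_n)_{n\in E}$ is orthogonal.
\item[(b)] If $d(\cN)<\infty$, one can take $E=\emptyset$.
\item[(c)] The whole sequence $(\phi_n)$ spans $\ell^1$ asymptotically.
\end{itemize}
If $d(\cN)=\infty$, then $\cN_*$ contains a normalized sequence $(\phi_n)$ spanning $\ell^1$ almost isometrically such that $\limsup\norm{\phi_n-\psi_n}\ge1$ for every orthogonal sequence $(\psi_n)$.
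\end{theorem}

In the measure convergence theorem \cite[Th.~1.1]{Pf}, the conditions ``orthogonal up to a null sequence'', ``almost isometric'' and ``asymptotically isometric'' are linked by repeated extraction of subsequences. Theorem \ref{T1} shows that an almost isometric subsequence always has the third property as it stands, and has the first one if $d(\cN)<\infty$. Part (c) was known for a subsequence \cite{Pf2}. In general Banach spaces it fails even for subsequences \cite{DJLT}.

The quantitative form is the following. In Theorems \ref{T2} and \ref{T3} the sequence may be finite.

\begin{theorem}\label{T2}
Let $0<\delta<1$ and let $(\phi_n)$ be a normalized sequence in $\cN_*$ which spans $\ell^1$ $(1-\delta)$-isomorphically.
\begin{itemize}
\item[(a)] If $d=d(\cN)<\infty$, there is an orthogonal sequence $(\psi_n)$ with
\[ \norm{\phi_n-\psi_n}\le5\sqrt\delta+2(d+1)\delta\qquad\text{for all }n. \]
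\item[(b)] For any $\cN$ and any $0<t\le1/2$ there are a set $E$ with $\#(E\cap[1,N])\le2tN$ for all $N$, and orthogonal families $(\psi_n)_{n\notin E}$ and $(\psi_n)_{n\in E}$, such that
\[ \norm{\phi_n-\psi_n}\le5\sqrt\delta+2\delta/t\qquad\text{for all }n. \]
\end{itemize}
\end{theorem}

Each of the terms $\sqrt\delta$, $(d+1)\delta$ and $\delta/t$ is necessary up to an absolute factor (\S6). If there is no matrix summand, the copy need not be close to an isometric one.

\begin{theorem}\label{T3}
Let $d(\cN)=0$, $0<r\le1$ and $\eps>0$. Let $(\phi_n)$ be a normalized sequence in $\cN_*$ which spans $\ell^1$ $r$-isomorphically. Then there are pairwise orthogonal projections $q_n$ and pairwise orthogonal partial isometries $w_n$ in $\cN$ such that for all $n$
\[ |\phi_n|(q_n)\ge r^2/4-\eps,\qquad \Ree\phi_n(w_n)\ge r^4-\eps . \]
If $\cN$ is properly infinite, both lower bounds can be replaced by $r^2-\eps$.
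\end{theorem}

The same holds for $|\phi_n^*|$, by passing to adjoints. For the projections, $r^2$ is the best bound for every $r$ in every properly infinite algebra, and it is the best order in every finite diffuse algebra. The theorem fails as soon as some $M_d$ with $d\ge2$ is a summand. The bound $(1-\eps)r^2$ was known along a subsequence \cite[\S6]{Pf}.

The proofs first produce operators which separate the $\phi_n$ in a weak sense, and then round these operators to orthogonal ones. The closest earlier work on such rounding is de la Salle's \cite{dlS}. He orthogonalizes a finite partition of unity in a von Neumann algebra, with an error summed over the indices and measured in one state. We borrow two of his tools: the choice of projections as extreme points under a trace constraint, and the use of polar decomposition. For matrix algebras, Kotowski and Oszmaniec \cite{KO} showed that such rounding costs on average only a constant factor. Here we need a separate estimate for each of infinitely many functionals, and it is this requirement that meets the obstruction $d(\cN)$. Other borrowed ideas are credited where they occur.

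Notation is fixed in \S2 and the lemmas are proved in \S3. Theorem \ref{T3} is proved in \S4, and Theorems \ref{T1} and \ref{T2} in \S5. The examples are in \S6, which also answers the second question of \cite[\S6]{Pf}.

\section*{\S 2 Notation, definitions}

Scalars are complex. Let $(x_n)$ be a sequence of nonzero vectors in a Banach space and put $\hat x_n=x_n/\norm{x_n}$. The sequence \emph{spans $\ell^1$ $r$-isomorphically} if $\norm{\sum\alpha_n\hat x_n}\ge r\sum|\alpha_n|$ for all $(\alpha_n)\in\ell^1$. It spans $\ell^1$ \emph{almost isometrically} if there is a null sequence $(\delta_m)$ in $[0,1[$ such that each tail $(x_n)_{n\ge m}$ spans $\ell^1$ $(1-\delta_m)$-isomorphically. It spans $\ell^1$ \emph{asymptotically} if $\norm{\sum\alpha_n\hat x_n}\ge\sum(1-\delta_n)|\alpha_n|$ for some null sequence $(\delta_n)$ in $[0,1[$.

For $\phi\in\cN_*$ we write $(a\phi b)(x)=\phi(bxa)$. A family $(\psi_n)$ in $\cN_*$ is \emph{orthogonal} if $\psi_n=p_n\psi_nq_n$ for pairwise orthogonal projections $p_n$ and pairwise orthogonal projections $q_n$. Zero terms are allowed. Partial isometries are orthogonal if both their initial and their final projections are.

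We let $\cN$ act on a Hilbert space on which all normal states are vector states. By polar decomposition each $\phi\in\cN_*$ can be written as
\begin{equation}\label{vec}
\phi(x)=\ip{x\eta}{\xi},\qquad\norm\eta^2=\norm\xi^2=\norm\phi,\qquad|\phi|(x)=\ip{x\xi}{\xi}.
\end{equation}
The vectors belonging to $\phi_n$ are denoted by $\eta_n,\xi_n$. A sequence $(T_n)$ in $\cN$ is called a \emph{contractive system} if
\[ \sum T_n^*T_n\le1\qquad\text{and}\qquad\sum T_nT_n^*\le1 . \]
These systems form a compact set in the product of the weak$^*$ topologies. Finite sequences are extended by zeros when convenient.

Every $\cN$ is the direct sum of a properly infinite algebra, a finite diffuse algebra and an algebra $\bigoplus_kM_{d_k}$. In proving the positive results \emph{we may assume that $\cN$ is $\sigma$-finite}. Indeed, the supremum $e_0$ of the supports of all $|\phi_n|$ and $|\phi_n^*|$ is $\sigma$-finite. In the finite part of $\cN$ replace $e_0$ by its central support. In the properly infinite part choose matrix units $(E_{jk})_{j,k\in\N}$ with $\sum E_{jj}=1$, and replace $e_0$ by the supremum of the range projections of the $E_{jk}e_0$, which commutes with all $E_{jk}$. The resulting projection $e\ge e_0$ is $\sigma$-finite, $d(e\cN e)\le d(\cN)$, and $e\cN e$ is properly infinite if $\cN$ is.

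We use the following known facts.
\begin{itemize}
\item[(F1)] In a diffuse algebra every positive contraction is a weak$^*$ limit of projections. If the algebra is also finite, every contraction is a weak$^*$ limit of unitaries (cf.\ \cite{Dye}). Both follow from Lyapunov's theorem in a maximal abelian subalgebra containing the modulus.
\item[(F2)] If $A_J\downarrow0$ in $\cN$, $\omega\in\cN_*^+$ and $\eps>0$, there is a projection $g$ with $\omega(1-g)<\eps$ and $\norm{gA_Jg}\to0$. This is the noncommutative Egoroff theorem \cite[II.4.13]{Tak} for a monotone sequence.
\item[(F3)] In a finite algebra with centre-valued trace $\Tr$, projections satisfy $e\precsim f$ if $\Tr e\le\Tr f$ \cite[V.2]{Tak}.
\item[(F4)] A maximal abelian subalgebra of an algebra of type I$_d$, $d<\infty$, contains $d$ equivalent abelian projections with sum $1$ \cite{Kad}.
\end{itemize}

\section*{\S 3 Some auxiliary results}

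\begin{lemma}\label{L4}
Let $\phi\in\cN_*$ and let $w$ be a partial isometry with $p=w^*w$, $q=ww^*$. Then
$\norm{\phi-p\phi q}^2\le4\norm\phi\,(\norm\phi-\Ree\phi(w))$.
\end{lemma}
\begin{proof}
By \eqref{vec}, $\norm{\phi-p\phi q}\le\norm\phi^{1/2}(\norm{(1-p)\eta}+\norm{(1-q)\xi})$. Since $2\Ree\phi(w)\le\norm{p\eta}^2+\norm{q\xi}^2$, we have $\norm{(1-p)\eta}^2+\norm{(1-q)\xi}^2\le2(\norm\phi-\Ree\phi(w))$.
\end{proof}

The $\ell^1$-estimates enter mainly through the next lemma. Its first part is the dual form of the easy half of the noncommutative Khintchine inequality \cite{LPP}.

\begin{lemma}\label{L5}
Let $(\phi_n)$ be a normalized sequence in $\cN_*$.
\begin{itemize}
\item[(a)] If it spans $\ell^1$ $r$-isomorphically, there is a contractive system with $\phi_n(T_n)=r$ for all $n$.
\item[(b)] If it spans $\ell^1$ almost isometrically, there is a contractive system with $\phi_n(T_n)\to1$.
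\end{itemize}
\end{lemma}
\begin{proof}
(a) By compactness it suffices to treat $\phi_1,\dots,\phi_m$. For each $\sigma\in\{\pm1\}^m$ the Hahn--Banach theorem gives a contraction $x_\sigma\in\cN$ with $\phi_n(x_\sigma)=r\sigma_n$ for $n\le m$. Put $T_n=2^{-m}\sum_\sigma\sigma_nx_\sigma$, so that $\phi_n(T_n)=r$. Bessel's inequality for the functions $\sigma\mapsto x_\sigma\zeta$ and $\sigma\mapsto x_\sigma^*\zeta$ gives $\sum\norm{T_n\zeta}^2\le\norm\zeta^2$ and $\sum\norm{T_n^*\zeta}^2\le\norm\zeta^2$.

(b) Let $\eps_k=2^{-k}$. Using (a), choose inductively $m_1<m_2<\dots$ and contractive systems $(T_{k,j})_{j>m_k}$ with $\phi_j(T_{k,j})=1-\eps_k^2/2$. Take $m_{k+1}$ so large that
\begin{equation}\label{tail}
\sum_{j>m_{k+1}}\norm{T_{k,j}\eta_n}^2\le\eps_k^2,\qquad\sum_{j>m_{k+1}}\norm{T_{k,j}^*\xi_n}^2\le\eps_k^2
\end{equation}
for $n\le m_k$. Then \eqref{tail} also holds for $m_k<n\le m_{k+1}$, because for such $n$ both $\norm{T_{k,n}\eta_n}^2$ and $\norm{T_{k,n}^*\xi_n}^2$ are at least $1-\eps_k^2$. Put
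\[ B_k=\,]m_{k+1},m_{k+2}],\qquad A_k=\sum_{j\in B_k}T_{k,j}^*T_{k,j},\qquad A_k'=\sum_{j\in B_k}T_{k,j}T_{k,j}^* . \]
Start with $T_n=0$ for $n\le m_2$. At step $k$, replace each $T_n$ with $n\le m_{k+1}$ by $(1-A_k')^{1/2}T_n(1-A_k)^{1/2}$, and append $T_j=T_{k,j}$ for $j\in B_k$. The result is again a contractive system.

For $n\le m_{k+1}$, \eqref{tail} gives $\norm{\eta_n-(1-A_k)^{1/2}\eta_n}\le\norm{A_k^{1/2}\eta_n}\le\eps_k$, and likewise for $A_k'$ and $\xi_n$. So step $k$ changes $\phi_n(T_n)$ by at most $2\eps_k$. Any weak$^*$ cluster point of these systems therefore satisfies $|1-\phi_n(T_n)|\le3\eps_k$ for $n\in B_k$.
\end{proof}

Next we approximate a contraction by an isometry, uniformly on infinitely many functionals.

\begin{lemma}\label{L6}
Let $\cN$ be $\sigma$-finite with $d(\cN)=0$. Let $u_n\in\cN$ be partial isometries with pairwise orthogonal ranges. Let $b_n\in\cN$ satisfy $b_n=b_nu_n^*u_n$ and $\sum b_nb_n^*\le1$, and let $\omega_n\in\cN_*$, $\norm{\omega_n}\le1$. Then for each $\eps>0$ there is an isometry $u\in\cN$ such that the sequence $(\omega_n(uu_n-b_n))_n$ tends to $0$ and is bounded by $\eps$ in modulus.
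\end{lemma}
\begin{proof}
We may assume that $\cN$ is either finite and diffuse, or properly infinite. Fix a faithful normal state $\kappa=\ip{\cdot\,\zeta}{\zeta}$, tracial in the first case. Write $\omega_n(xu_n)=\ip{x\chi_n}{\chi_n'}$ with vectors of norm at most $1$ and $\chi_n$ in the range of $u_n$. Put $f_J=\sum_{n>J}u_nu_n^*$. Call $x\in\cN$ \emph{$\eps$-small} if $(\ip{x\chi_n}{\chi_n'})_n$ belongs to $c_0$ and has norm at most $\eps$. The contraction $c_0'=\sum b_nu_n^*$ satisfies $c_0'u_n=b_n$, so we need an isometry $u$ for which $u-c_0'$ is $\eps$-small.

\smallskip\noindent{\sc Claim.} For every contraction $b$ and every $\eps>0$ there is a contraction $b'$ such that $b'-b$ is $\eps$-small, $|\kappa(b^*(b'-b))|\le\eps$ and $\kappa(1-b'^*b')\le\eps$.

\smallskip
Granting this, start from $c_0'$ and apply the Claim successively with $\eps_j=4^{-j}\eps$ to obtain contractions $c_j'$, $j\ge1$. For $j\ge1$,
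\[ \kappa(|c_{j+1}'-c_j'|^2)=\kappa(|c_{j+1}'|^2)-\kappa(|c_j'|^2)-2\Ree\kappa(c_j'^*(c_{j+1}'-c_j'))\le\eps_j+2\eps_{j+1}. \]
Hence $(c_j')$ converges strongly to a contraction $u$ with $\kappa(u^*u)=1$. This $u$ is an isometry, and $u-c_0'$ is $\eps$-small.

\emph{Proof of the Claim in the finite case.} Take $f=f_J$ with $\kappa(f)\le\eps$ and put $D=(1-bfb^*)^{1/2}$. As $b(1-f)b^*\le D^2$, we have $b(1-f)=Dc$ with a contraction $c=c(1-f)$ in $\cN$. By (F1) there are unitaries $v_\alpha\to c$ weak$^*$. Put $b_\alpha=Dv_\alpha(1-f)+bf$. Then $b_\alpha\to b$ weak$^*$, $(b_\alpha-b)\chi_n=0$ for $n>J$, and
\[ b_\alpha b_\alpha^*=1-Dv_\alpha fv_\alpha^*D. \]
So $b_\alpha$ is a contraction with $\kappa(1-b_\alpha^*b_\alpha)\le\kappa(f)$. Take $b'=b_\alpha$ with $\alpha$ large.

\emph{Proof of the Claim in the properly infinite case.} It suffices to obtain the bounds with $3\eps$ in place of $\eps<1$. Let $L=(1-b^*b)^{1/2}$ and let $s_1,s_2,\dots$ be isometries in $\cN$ with orthogonal ranges. Then $s_m^*\to0$ strongly. Apply (F2) to
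\[ A_J=Lf_JL+\sum_m2^{-m}s_m^*bf_Jb^*s_m. \]
This gives a projection $g$ with $\kappa(L(1-g)L)\le\eps$ such that $\norm{gL\chi_n}\to0$ and $\gamma_{mn}:=\norm{gs_m^*b\chi_n}\to0$ as $n\to\infty$, for each $m$. Also $\gamma_{mn}\to0$ as $m\to\infty$, for each $n$.

Fix $J$ with $\norm{gL\chi_n}\le\eps$ for $n>J$, and an integer $N\ge\eps^{-2}$. By the two limit properties of $\gamma_{mn}$ we can choose successively $m_1<\dots<m_N$ so that, for each $n$, at most one of the numbers $\gamma_{m_kn}$ exceeds $1/N$. The operator $S=N^{-1/2}\sum_ks_{m_k}g$ satisfies $S^*S=g$. Moreover $\norm{S^*b\chi_n}\le2\eps$ for all $n$, and $\norm{S^*b\chi_n}\to0$. By taking $m_1$ large we also ensure that $\norm{S^*b\zeta}\le\eps$ and $\norm{S^*\chi_n'}\le\eps$ for $n\le J$.

Put $b'=(1-SS^*)b+SL$. Then
\[ 1-b'^*b'=b^*SS^*b+L(1-g)L,\qquad b'-b=S(gL-S^*b). \]
The first identity shows that $b'$ is a contraction with $\kappa(1-b'^*b')\le2\eps$. The second gives $|\kappa(b^*(b'-b))|\le2\eps$ and
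\[ |\ip{(b'-b)\chi_n}{\chi_n'}|\le\norm{gL\chi_n}\,\norm{S^*\chi_n'}+\norm{S^*b\chi_n}. \]
The right side is at most $3\eps$ and tends to $0$.
\end{proof}

In a finite algebra there is room for the $u_n$ only if their initial projections are small enough. The next two lemmas select such projections. The first adapts an argument of \cite[\S3]{dlS}, with one additional constraint for each $n$.

\begin{lemma}\label{L7}
Let $\cN$ be $\sigma$-finite, finite and diffuse. For each $n$ let $\cA_n$ be a maximal abelian subalgebra, $\nu_n$ a positive normal functional on $\cA_n$, and $a_n\in\cA_n$ positive. Suppose $\sum a_n\le1$. Then there are partial isometries $u_n$ with orthogonal ranges such that $e_n=u_n^*u_n$ belongs to $\cA_n$ and $\nu_n(e_n)\ge\nu_n(a_n)$.
\end{lemma}
\begin{proof}
Consider the sequences $(y_n)\in\prod\cA_n$ such that
\begin{equation}\label{constr}
0\le y_n\le1,\qquad\sum\Tr y_n\le1,
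\end{equation}
and $\nu_n(y_n)\ge\nu_n(a_n)$ for all $n$. They form a weak$^*$ compact convex set containing $(a_n)$. Let $(y_n)$ be an extreme point. By (F3) it suffices to show that each $y_n$ is a projection.

Suppose that $y_n$ is not. We shall find an infinite dimensional real space $V$ of selfadjoint sequences $z\in\prod\cA_m$, all supported on the same one or two indices, such that $y\pm\lambda z$ satisfies \eqref{constr} whenever $z\in V$ and $\lambda>0$ is small. Some nonzero $z\in V$ then has $\nu_m(z_m)=0$ for all $m$, which contradicts extremality. Let $Z$ be the centre. We may restrict to a summand of type II or of type I$_d$ on which $y_n$ is not a projection.

\emph{Type II.} For some $t>0$ the projection $\chi_{[t,1-t]}(y_n)$ is nonzero. It dominates infinitely many orthogonal nonzero projections $f\in\cA_n$. For each of them $f\cN f$ is not abelian, so there is $x\in f\cA_n\setminus Zf$ with $0\le x\le f$. Write $\Tr x=c\Tr f$ with $c\in Z$, $0\le c\le1$. Then $x-cf$ is nonzero and has trace zero. Let $V$ be spanned by these elements, placed at the index $n$.

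\emph{Type I$_d$.} Here $Z=L^\infty(\Omega)$ with $\Omega$ nonatomic. By (F4), $y_m=\sum_{j=1}^dy_{mj}f_{mj}$ with $y_{mj}\in Z$ and projections $f_{mj}\in\cA_m$ of trace $1/d$. The trace constraint reads $\sum_{m,j}y_{mj}\le d$. At almost every point where some $y_{nj}$ is not an integer, either this inequality is strict or a second $y_{mi}$ is not an integer. Hence there are $j$, $t>0$ and a set $\Omega_0$ of positive measure on which $t\le y_{nj}\le1-t$ and on which one of the following holds throughout: the sum is at most $d-t$, or $t\le y_{mi}\le1-t$ for a fixed pair $(m,i)\ne(n,j)$. Let $V$ consist of the perturbations which add a real function $c\in L^\infty(\Omega_0)$ to $y_{nj}$ and, in the second case, subtract it from $y_{mi}$.
\end{proof}

For matrix summands the selection is a combinatorial problem. The structure of the extreme point used below is familiar from the rounding method of Lenstra, Shmoys and Tardos \cite{LST}.

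\begin{lemma}\label{L8}
Let $S$ be a countable set of edges, each $s\in S$ joining a vertex $n(s)\in\N$ to a vertex $k(s)$ in a set $K$ disjoint from $\N$. Multiple edges are allowed. Let $d_k\in\N$, $0<t_n\le1/2$, $m_s\ge0$ and $0\le\pi_s\le1$ satisfy
\[ \sum_{k(s)=k}\pi_s\le d_k,\qquad\beta_n:=\sum_{n(s)=n}m_s(1-\pi_s)<\infty . \]
Then there are $S'\subset S$ and $E\subset\N$ such that
\begin{itemize}
\item[(i)] $\sum_{s\notin S',\,n(s)=n}m_s\le\beta_n/t_n$ for each $n$;
\item[(ii)] at each $k$, at most $d_k$ edges of $S'$ have $n(s)\in E$, and at most $d_k$ have $n(s)\notin E$;
\item[(iii)] $\#(E\cap[1,N])\le2\sum_{n\le N}t_n$ for each $N$.
\end{itemize}
If $t_n\le1/(d_k+1)$ for all $n$ and $k$, one can take $E=\emptyset$.
\end{lemma}
\begin{proof}
The points $y\in[0,1]^S$ with $\sum_{k(s)=k}y_s\le d_k$ and $\sum_{n(s)=n}m_s(1-y_s)\le\beta_n$ for all $k,n$ form a nonempty compact convex set. Let $y$ be an extreme point and put $F=\{s:0<y_s<1\}$.

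Every finite $F'\subset F$ has at least $\#F'$ endpoints. Otherwise some nonzero vector supported on $F'$ would solve the homogeneous linear equations belonging to these endpoints, and $y$ would not be extreme. By Hall's theorem for infinite families of finite sets \cite{Hall}, we can assign to the edges of $F$ distinct endpoints. Call $s\in F$ \emph{owned} if its assigned endpoint is $n(s)$. Each $n$ is the endpoint of at most one owned edge, and at each $k$ at most one edge of $F$ is not owned.

Put $S'=\{s:y_s>1-t_{n(s)}\}$. Then (i) is clear. Fix $k$. Let $d_k-l$ be the number of edges at $k$ with $y_s=1$. Let $F_k$ be the set of edges of $F\cap S'$ at $k$, and $c=\#F_k$. We have $\sum_{F_k}y_s\le l$. If $c\le l$, then (ii) holds at $k$ for any $E$. If $c>l$, then $c\le2l-1$ because $y_s>1/2$ on $F_k$. In this case mark the $c-l$ owned edges of $F_k$ with the largest values of $n(s)$.

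Let $E$ be the set of all $n(s)$ with $s$ marked. An owned edge has $n(s)\in E$ exactly if it is marked. So if $c>l$, at most $l$ edges of $F_k$ have $n(s)\notin E$, and at most $c-l+1\le l$ have $n(s)\in E$. This proves (ii).

For (iii), suppose that exactly $j\ge1$ marked edges at $k$ have $n(s)\le N$. Delete the other marked edges from $F_k$. There remain $l+j$ edges, and all owned ones among them have $n(s)\le N$. Their $y$-values add up to at most $l$. Hence
\[ j\le\tfrac12+\sum t_{n(s)}, \]
where the sum runs over the owned edges at $k$ with $n(s)\le N$. Since $j\ge1$, this gives $j\le2\sum t_{n(s)}$. Summing over $k$ yields (iii).

Finally, if $t_n\le1/(d_k+1)$ for all $n$, then $c>l$ would give $l>(l+1)d_k/(d_k+1)\ge l$. So no edge at $k$ is marked.
\end{proof}

The last lemma is needed only for the bound $r^2/4$. Its first part is an infinitesimal version of the greedy construction of Dvoretzky and Rogers \cite{DR}.

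\begin{lemma}\label{L9}
Let $\cN$ be diffuse, let $a_n\in\cN$ be positive with $\sum a_n\le1$, let $\xi_n$ be vectors of norm at most $1$, and let $\eps>0$.
\begin{itemize}
\item[(a)] If there are only finitely many indices, there are pairwise orthogonal projections $q_n$ with $\norm{q_n\xi_n}^2\ge\frac12\ip{a_n\xi_n}{\xi_n}-\eps$ for all $n$.
\item[(b)] If $\cN$ is finite and $\sigma$-finite, the same holds for infinite sequences with $\frac14$ in place of $\frac12$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Fix the number $m$ of indices. Let $\Theta\le1/2$ be the infimum of all $\eps>0$ for which the assertion holds for all diffuse algebras and all data. We show that $\Theta=0$. Enlarging $a_1$, we may assume $\sum a_n=1$. Let $0<\lambda<1$. The constants in $O(\cdot)$ below depend only on $m$.

Let $X$ consist of the vectors $\xi_n$ and $a_n\xi_n$. By (F1) we can choose successively projections $p_n\le P_n:=1-\sum_{j<n}p_j$ with
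\[ |\ip{(p_n-\lambda P_na_nP_n)\zeta}{\zeta'}|\le\lambda^2\qquad(\zeta,\zeta'\in X). \]
Then $\norm{(1-P_n)\zeta}^2\le2m\lambda$ for $\zeta\in X$. Therefore, with $P=P_{m+1}$,
\[ \ip{p_n\zeta}{\zeta'}=\lambda\ip{a_n\zeta}{\zeta'}+O(\lambda^{3/2}),\qquad\ip{P\zeta}{\zeta'}=(1-\lambda)\ip{\zeta}{\zeta'}+O(\lambda^{3/2}). \]
Write $\alpha_n=\ip{a_n\xi_n}{\xi_n}$. We obtain $\norm{p_n\xi_n}^2=\lambda\alpha_n+O(\lambda^{3/2})$, $\norm{P\xi_n}^2\le1-\lambda+O(\lambda^{3/2})$, and
\[ \ip{a_nP\xi_n}{P\xi_n}\ge2\Ree\ip{P\xi_n}{a_n\xi_n}-\alpha_n=(1-2\lambda)\alpha_n+O(\lambda^{3/2}). \]
Apply the definition of $\Theta$ in $P\cN P$ to the operators $Pa_nP$ and the rescaled vectors $P\xi_n$. This gives orthogonal projections $p_n'\le P$ with
\[ \norm{p_n'\xi_n}^2\ge\tfrac12(1-2\lambda)\alpha_n-(1-\lambda)\Theta-O(\lambda^{3/2}). \]
The projections $q_n=p_n+p_n'$ show that $\Theta\le(1-\lambda)\Theta+O(\lambda^{3/2})$. Letting $\lambda\to0$ we get $\Theta=0$.

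(b) Let $\tau$ be a faithful normal tracial state. Put $s_n=\chi_{]\eps,1]}(a_n)$ and $a_n'=a_ns_n$. Since $\sum\tau(s_n)\le1/\eps$, the projections $R_J=\bigvee_{n>J}s_n$, $J\ge1$, decrease to $0$. Set $R_0=1$. Choose $0=J_0<J_1<\dots$ with $\norm{R_{J_{k+1}}\xi_n}\le\eps$ for $n\le J_k$, and put $g_k=R_{J_k}-R_{J_{k+1}}$.

In each algebra $g_k\cN g_k$ apply (a) to $g_ka_n'g_k$ and $g_k\xi_n$ for $J_{k-1}<n\le J_{k+1}$, where $J_{-1}=0$. For $J_k<n\le J_{k+1}$ let $q_n$ be the sum of the two projections obtained under $g_k$ and under $g_{k+1}$. The numbers $\alpha=\norm{a_n'^{1/2}g_k\xi_n}$ and $\beta=\norm{a_n'^{1/2}g_{k+1}\xi_n}$ satisfy $\alpha+\beta\ge\norm{a_n'^{1/2}\xi_n}-\eps$, because $a_n'=a_n'(g_k+g_{k+1}+R_{J_{k+2}})$. Hence
\[ \norm{q_n\xi_n}^2\ge\tfrac12(\alpha^2+\beta^2)-2\eps\ge\tfrac14(\alpha+\beta)^2-2\eps\ge\tfrac14\ip{a_n\xi_n}{\xi_n}-3\eps. \qedhere \]
\end{proof}

\section*{\S 4 Proof of Theorem \ref{T3}}

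We first construct the partial isometries, in a form which also serves in \S5.

\begin{proposition}\label{P10}
Let $\cN$ be $\sigma$-finite with $d(\cN)=0$. Let $(T_n)$ be a contractive system, let $\phi_n\in\cN_*$ with $\norm{\phi_n}\le1$, and let $\eps>0$. Then there are orthogonal partial isometries $w_n$ and a null sequence $(\eps_n)$ in $[0,\eps]$ such that
\[ \Ree\phi_n(w_n)\ge\frac{|\phi_n(T_n)|^4}{\norm{\phi_n}^3}-\eps_n . \]
If $\cN$ is properly infinite, the fraction can be replaced by $|\phi_n(T_n)|^2/\norm{\phi_n}$. (Here $0/0=0$.)
\end{proposition}
\begin{proof}
Let $T_n=v_nh_n$ be the polar decomposition and let $\cA_n$ be a maximal abelian subalgebra containing $h_n$. There is a unitary $g_n\in\cA_n$ such that $\mu_n(x)=\phi_n(v_ng_nx)$ is a positive functional on $\cA_n$. We have $\norm{\mu_n}\le\norm{\phi_n}$ and $\mu_n(h_n)\ge|\phi_n(T_n)|$.

In the properly infinite part of $\cN$ take isometries $u_n$ with orthogonal ranges. In the finite part take the $u_n$ of Lemma \ref{L7} for $a_n=h_n^2$ and $\nu_n=\mu_n(h_n^2\,\cdot)$. Adding the two parts, we get partial isometries $u_n$ with orthogonal ranges and $e_n=u_n^*u_n\in\cA_n$ such that $\mu_n(h_n^2e_n)\ge\mu_n(h_n^4)$. By H\"older's inequality $\mu_n(h_n^2e_n)$ is at least the first fraction in the statement. If $\cN$ is properly infinite, then $e_n=1$ and it is at least the second.

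Put $b_n=v_ng_nh_ne_n$ and $c_n=h_ne_n$. Then
\[ \sum b_nb_n^*\le\sum T_nT_n^*\le1,\qquad\sum c_nc_n^*\le\sum T_n^*T_n\le1,\qquad\phi_n(b_nc_n^*)=\mu_n(h_n^2e_n). \]
Apply Lemma \ref{L6}, with $\eps/2$, to $(b_n)$ and the functionals $x\mapsto\phi_n(xc_n^*)$. It gives an isometry $u$; put $U_n=uu_n$. Apply it again to $(c_n)$ and the functionals $x\mapsto\overline{\phi_n(U_nx^*)}$. It gives an isometry $u'$; put $V_n=u'u_n$. The $w_n=U_nV_n^*$ are orthogonal partial isometries, and $|\phi_n(w_n)-\phi_n(b_nc_n^*)|$ tends to $0$ and is at most $\eps$.
\end{proof}

Now let $(\phi_n)$ be as in Theorem \ref{T3} and take $(T_n)$ from Lemma \ref{L5}(a). Proposition \ref{P10} gives the $w_n$. For the projections put $a_n=T_nT_n^*$. Then
\[ |\phi_n|(a_n)=\norm{T_n^*\xi_n}^2\ge|\phi_n(T_n)|^2=r^2 . \]
The left side is additive over direct summands, so we can work in the two parts of $\cN$ separately. In the finite part Lemma \ref{L9}(b) gives orthogonal projections with $|\phi_n|(q_n)\ge\frac14|\phi_n|(a_n)-\eps/2$.

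In the properly infinite part choose unit vectors $\zeta_n$ with $\ip{T_n\zeta_n}{\xi_n}=\norm{T_n^*\xi_n}$. Apply Lemma \ref{L6} with isometries $u_n$, with $b_n=T_n$, $\omega_n=\ip{\cdot\,\zeta_n}{\xi_n}$, and with $\eps/4$. The range projections $q_n$ of the $uu_n$ are orthogonal, and
\[ \norm{q_n\xi_n}\ge|\omega_n(uu_n)|\ge\norm{T_n^*\xi_n}-\eps/4 . \]
Hence $|\phi_n|(q_n)\ge|\phi_n|(a_n)-\eps/2$ in this part. Adding the two parts proves the theorem. \hfill$\square$

\medskip\noindent
Remark. For finite sequences, Lemma \ref{L9}(a) gives $r^2/2$ in place of $r^2/4$.

\section*{\S 5 Proof of Theorems \ref{T1} and \ref{T2}}

Both theorems follow from one estimate.

\begin{proposition}\label{P11}
Let $\cN$ be $\sigma$-finite, $(T_n)$ a contractive system and $\phi_n\in\cN_*$ with $\norm{\phi_n}\le1$. Put $\delta_n=\norm{\phi_n}-\Ree\phi_n(T_n)$. Let $0<t_n\le1/2$ and $\eps>0$. Then there are a set $E$ with $\#(E\cap[1,N])\le2\sum_{n\le N}t_n$ for all $N$, orthogonal families $(\psi_n)_{n\notin E}$ and $(\psi_n)_{n\in E}$, and a null sequence $(\eps_n)$ in $[0,\eps]$, such that
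\[ \norm{\phi_n-\psi_n}\le4\sqrt{\delta_n}+2\delta_n/t_n+\eps_n . \]
If $t_n\le1/(d(\cN)+1)$ for all $n$, one can take $E=\emptyset$.
\end{proposition}
\begin{proof}
Write $\cN=\cN^0\oplus\cN^1$ with $d(\cN^0)=0$ and $\cN^1=\bigoplus_kM_{d_k}$. Correspondingly $\phi_n=\phi_n^0+\phi_n^1$ and $\delta_n=\delta_n^0+\delta_n^1$, where $\delta_n^i=\norm{\phi_n^i}-\Ree\phi_n^i(T_n)\ge0$.

(a) \emph{The summand $\cN^0$.} We have $x^4/m^3\ge4x-3m$ for $x\ge0$ and $m>0$. So Proposition \ref{P10}, applied with $\eps^2/4$, gives orthogonal partial isometries with
\[ \norm{\phi_n^0}-\Ree\phi_n^0(w_n)\le4\delta_n^0+\eps_n^2/4 \]
for a null sequence $(\eps_n)$ in $[0,\eps]$. By Lemma \ref{L4} there is an orthogonal sequence $(\psi_n^0)$ in $\cN^0_*$ with
\begin{equation}\label{est0}
\norm{\phi_n^0-\psi_n^0}\le4(\norm{\phi_n^0}\delta_n^0)^{1/2}+\eps_n .
\end{equation}

(b) \emph{The summand $\cN^1$.} Take the singular value decomposition of each $\phi_n^1$ in each block:
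\[ \phi_n^1(x)=\sum_{n(s)=n}m_s\ip{x\eta_s}{\xi_s},\qquad m_s\ge0,\qquad\sum_{n(s)=n}m_s=\norm{\phi_n^1}. \]
Here each pair $(n,k)$ is joined by $d_k$ edges $s$, and the corresponding vectors $\eta_s$ and $\xi_s$ form two orthonormal bases of $\C^{d_k}$. Write $T_s$ for the $k(s)$-th block of $T_{n(s)}$, and put
\[ \pi_s=\norm{T_s\eta_s}^2,\qquad\sigma_s=1-\Ree\ip{T_s\eta_s}{\xi_s}. \]
Then
\begin{equation}\label{defect}
\sum_{n(s)=n}m_s\sigma_s=\delta_n^1,\qquad2\sigma_s=(1-\pi_s)+\norm{T_s\eta_s-\xi_s}^2 .
\end{equation}
Taking the trace of $\sum T_n^*T_n\le1$ in the $k$-th block gives $\sum_{k(s)=k}\pi_s\le d_k$. So Lemma \ref{L8} applies, with $\beta_n\le2\delta_n^1$. It yields $S'$ and $E$.

Fix $k$. Let $G$ be the set of edges of $S'$ at $k$ with $n(s)\in E$, or else the set of those with $n(s)\notin E$. Define $B:\ell^2(G)\to\C^{d_k}$ on the unit vectors by $Be_s=T_s\eta_s$. It is a contraction, since for $y\in\C^{d_k}$
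\[ \sum_{k(s)=k}|\ip{T_s\eta_s}{y}|^2=\sum_n\norm{T_n^*y}^2\le\norm y^2 . \]
As $\#G\le d_k$, we can write $B=U|B|$ with an isometry $U$. The vectors $\xi_s'=Ue_s$, $s\in G$, are orthonormal, and
\[ \norm{\xi_s'-T_s\eta_s}^2=\norm{(1-|B|)e_s}^2\le\ip{(1-B^*B)e_s}{e_s}=1-\pi_s . \]
Together with \eqref{defect} this gives $\norm{\xi_s'-\xi_s}\le2\sqrt{\sigma_s}$. The same argument for the vectors $T_s^*\xi_s$ gives orthonormal vectors $\eta_s'$, $s\in G$, with $\norm{\eta_s'-\eta_s}\le2\sqrt{\sigma_s}$.

Put $\psi_n^1(x)=\sum_{s\in S',\,n(s)=n}m_s\ip{x\eta_s'}{\xi_s'}$. These functionals are orthogonal for $n\in E$, and also for $n\notin E$. By Lemma \ref{L8}(i) and the Cauchy--Schwarz inequality,
\begin{equation}\label{est1}
\norm{\phi_n^1-\psi_n^1}\le\frac{2\delta_n^1}{t_n}+4\sum_{n(s)=n}m_s\sqrt{\sigma_s}\le\frac{2\delta_n^1}{t_n}+4(\norm{\phi_n^1}\delta_n^1)^{1/2}.
\end{equation}
Finally let $\psi_n=\psi_n^0+\psi_n^1$, add \eqref{est0} and \eqref{est1}, and use the Cauchy--Schwarz inequality once more. The assertions about $E$ are those of Lemma \ref{L8}.
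\end{proof}

\noindent\emph{Proof of Theorem \ref{T2}.} Lemma \ref{L5}(a) gives a contractive system with $\delta_n=\delta$. Apply Proposition \ref{P11} with $\eps=\sqrt\delta$. For (b) take $t_n=t$. For (a) take $t_n=1/(d+1)$ if $d\ge1$. If $d=0$, use \eqref{est0} alone. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem \ref{T1}.} Since $(\phi_n)$ is bounded, we may normalize it. Lemma \ref{L5}(b) gives a contractive system with $\delta_n\to0$. For (a) apply Proposition \ref{P11} with $t_n=\min(1/2,\sqrt{\delta_n}+1/n)$. Then $\delta_n/t_n\to0$, and $E$ has density zero because $t_n\to0$. For (b) take $t_n=1/(d(\cN)+2)$.

For (c), note that $\cN$ is a corner of the properly infinite algebra $\cN\bar\otimes B(\ell^2)$, so $\cN_*$ embeds isometrically in its predual. We may therefore assume $d(\cN)=0$. By (b) there is an orthogonal sequence $\psi_n=p_n\psi_nq_n$ with $\eps_n=\norm{\phi_n-\psi_n}\to0$. Also $(\phi_n)$ spans $\ell^1$ $r$-isomorphically for some $r>0$. For $n\le M$ put
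\[ \phi_{n,M}=\Bigl(1-\sum_{j>M}p_j\Bigr)\phi_n\Bigl(1-\sum_{j>M}q_j\Bigr). \]
Then $\norm{\phi_n-\phi_{n,M}}\le2\eps_n$, and for fixed $n$ this norm tends to $0$ as $M\to\infty$. So we can choose $M$ with $\norm{\phi_n-\phi_{n,M}}\le r/4$ for all $n\le M$ and $\eps_n<1/2$ for all $n>M$. The span of the $\phi_{n,M}$ is orthogonal to all $\psi_j$ with $j>M$. Hence
\begin{align*}
\Bigl\|\sum\alpha_n\phi_n\Bigr\|
&\ge\Bigl\|\sum_{n\le M}\alpha_n\phi_{n,M}\Bigr\|+\sum_{n>M}|\alpha_n|\norm{\psi_n}-\frac r4\sum_{n\le M}|\alpha_n|-\sum_{n>M}\eps_n|\alpha_n|\\
&\ge\frac r2\sum_{n\le M}|\alpha_n|+\sum_{n>M}(1-2\eps_n)|\alpha_n| .
\end{align*}
This proves (c). The last assertion of the theorem is Example 1 below. \hfill$\square$

\section*{\S 6 Examples, duals of C$^*$-algebras}

\noindent{\bf Example 1 (the obstruction).} Let $d\ge2$. Let $P$ be the projection of $\C^{d+1}$ onto the vectors with coordinate sum zero, and identify $M_d$ with $PM_{d+1}P$. Let $\phi_1,\dots,\phi_{d+1}$ be the vector states given by the normalized vectors $Pe_n$. If $D$ is diagonal with unimodular entries $z_n$, then
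\[ \phi_n(PDP)=\frac{d^2z_n+\sum_{j\ne n}z_j}{d(d+1)},\qquad\text{so}\qquad\Ree\bar z_n\phi_n(PDP)\ge\frac{d-1}{d+1}. \]
Thus these $d+1$ states span $\ell^1$ $(1-\frac2{d+1})$-isomorphically. But $M_d$ contains at most $d$ orthogonal nonzero projections. So if $M_d$ is a summand of $\cN$, one of any $d+1$ orthogonal functionals $\psi_n\in\cN_*$ vanishes on this summand, and for it $\norm{\phi_n-\psi_n}\ge1$. For the same reason Theorem \ref{T3} fails in such an algebra.

If $d(\cN)=\infty$, choose summands $M_{d_k}$ with $2\le d_1<d_2<\dots$ and list their states block after block. The resulting sequence spans $\ell^1$ almost isometrically, and $\limsup\norm{\phi_n-\psi_n}\ge1$ for every orthogonal sequence $(\psi_n)$. The algebra $\bigoplus_dM_d$ has a finite faithful normal trace, so this happens already in the setting of \cite[Th.~1.1]{Pf}.

\medskip\noindent{\bf Example 2 (the terms $(d+1)\delta$ and $\delta/t$).} Let $0<\lambda\le1$. On $M_d\oplus\C^{d+1}$ consider the states $\lambda\phi_n\oplus(1-\lambda)e_n^*$, with $\phi_n$ from Example 1. They span $\ell^1$ $(1-\delta)$-isomorphically for $\delta=2\lambda/(d+1)$. Every orthogonal family misses one of them by at least $\lambda=(d+1)\delta/2$.

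Now take infinitely many copies of this example in a direct sum, listed consecutively. For small $t$ let $d+1$ be the largest integer below $1/(2t)$. A set $E$ as in Theorem \ref{T2}(b) avoids some copy completely. So the error is at least $(d+1)\delta/2$, which is of order $\delta/t$.

\medskip\noindent{\bf Example 3 (the bounds $r^2$ and $\sqrt\delta$).} Write a properly infinite algebra as $\mathcal M\bar\otimes B(\ell^2)$. Let $e_0,e_1,\dots$ be the basis of $\ell^2$ and let $\zeta$ be a unit vector for $\mathcal M$. Define $\phi_n$, $n\ge1$, by \eqref{vec} with
\[ \eta_n=\zeta\otimes e_n,\qquad\xi_n=\zeta\otimes(re_n+\sqrt{1-r^2}\,e_0). \]
Testing on diagonal operators shows that $(\phi_n)$ spans $\ell^1$ $r$-isomorphically. Orthogonal projections $q_n$ tend to $0$ strongly, so $\limsup\norm{q_n\xi_n}\le r$. Hence $\limsup|\phi_n|(q_n)\le r^2$.

If $\mathcal M=\C$ and $r=1-\delta$, then every infinite orthogonal family $\psi_n=p_n\psi_nq_n$ satisfies
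\[ \liminf\norm{\phi_n-\psi_n}\ge\liminf\norm{(1-q_n)\xi_n}\ge\sqrt{1-r^2}\ge\sqrt\delta . \]
In particular the linear rate of Dor's theorem does not survive in the noncommutative case.

In a finite diffuse algebra with a normal tracial state $\tau$, take independent Rademacher variables $\rho_1,\dots,\rho_m$ in a maximal abelian subalgebra. By Khintchine's inequality the functionals $\phi_n=\tau(\rho_n\,\cdot)$ span $\ell^1$ $r$-isomorphically with $r=(3m)^{-1/2}$. As $|\phi_n|=\tau$, any orthogonal projections satisfy $\min_n|\phi_n|(q_n)\le3r^2$.

\medskip\noindent{\bf Duals of C$^*$-algebras.} Theorems \ref{T1} and \ref{T2} apply to the dual of a C$^*$-algebra $A$, with the projections taken in $A''$. The second question of \cite[\S6]{Pf} asks for more. Given an almost isometric $\ell^1$-sequence $(\phi_m)$ in $A'$, can one find a subsequence and two sequences $(a_n)$, $(b_n)$ of orthogonal positive normalized elements of $A$ itself with $\norm{\phi_{m_n}-b_n\phi_{m_n}a_n}\to0$?

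The answer is no, for an elementary reason. Let $A=C([0,1])$ and let $\phi_m$ be the uniform probability on $\{j/P_m:0<j<P_m\}$, where $P_m$ is the $m$-th prime. These measures span $\ell^1$ isometrically and tend weak$^*$ to Lebesgue measure. For $n\ge2$ the functional $b_n\phi_{m_n}a_n$ vanishes at $a_1$. Hence
\[ \liminf\norm{\phi_{m_n}-b_n\phi_{m_n}a_n}\ge\int_0^1a_1>0 . \]

\medskip\noindent{\bf What remains open.} For finite diffuse algebras we have not determined the best constant in front of $r^2$ in Theorem \ref{T3}; it lies between $1/4$ and $1$. Nor do we know whether $r^4$ can be replaced there by a multiple of $r^2$. We have not treated the JBW$^*$-triples of \cite{PP}.

\end{document}
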